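\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\kl}{\operatorname{KL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Minimum KL-divergence outside an $L_1$ ball:\\
the exact value for distributions and density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D^*(v,Q)$ be the least Kullback-Leibler divergence from a fixed $Q$ at
$L_1$ distance at least $v$. Berend, Harremo\"es and Kontorovich bounded it for
$v<1$ and computed it for $v<4(\beta-\half)$, where $\beta$ is the balance
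coefficient of $Q$. We compute it for all $Q$ and $v$, and find the largest
range, in terms of $\beta$, on which their formula holds. We then solve the same
problem for density matrices. Contrary to a published lemma, a minimizer need not
commute with the reference state. We prove that commutation can fail in at most
one $2\times2$ block, which yields an exact formula in every dimension. In both
settings we obtain the best possible Pinsker inequality in terms of $\beta$. An
application to empirical distributions is included.
\end{abstract}

\section{Introduction}

\subsection{Pinsker's inequality with a fixed reference}

For distributions $P,Q$ on a measurable space, let
$D(P\Vert Q)=\int\ln\frac{dP}{dQ}\,dP$ (or $\infty$ if $P\not\ll Q$) and
$V(P,Q)=\Vert P-Q\Vert_1$. Pinsker's inequality is the bound $D\ge V^2/2$. The
best lower bound depending only on $V$ is Vajda's function $L(V)$ \cite{Vajda},
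which was parametrized by Fedotov, Harremo\"es and Tops{\o}e \cite{FHT}. In large
deviations the reference $Q$ is fixed, and one needs
\[
D^*(v,Q)=\inf\{D(P\Vert Q): V(P,Q)\ge v\},\qquad 0<v<2 .
\]
With $\kl(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$, we write
\[
k_v(x)=\kl(x-v/2,\,x)\qquad\text{for } v/2\le x<1,
\]
and $k_v(x)=\infty$ for all other $x\in[0,1]$.

\subsection{The balance coefficient}

The \emph{range} $\calR(Q)$ is the set of values $Q(A)$ over measurable $A$. It
is closed \cite{Halmos}. Its least element in $[\half,1]$ is the \emph{balance
coefficient} $\beta$. We assume throughout that $\beta<1$, since otherwise
$D^*=\infty$. Ordentlich and Weinberger \cite{OW} proved that
\begin{equation}\label{eq:OW}
D^*(v,Q)\ge\frac{\varphi(\beta)}4\,v^2,\qquad
\varphi(\beta)=\frac1{2\beta-1}\ln\frac\beta{1-\beta},\quad\varphi(\half)=2 .
\end{equation}
The main theorem of Berend, Harremo\"es and Kontorovich \cite{BHK} states that
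\begin{align}
L(v)\le D^*(v,Q)&\le k_v(\beta) &&\text{for } 0<v<1,\label{eq:BHKa}\\
D^*(v,Q)&=k_v(\beta) &&\text{for } 0<v<4(\beta-\half).\label{eq:BHKb}
\end{align}
They also showed that $D^*(\cdot,Q)=L$ when $\calR(Q)=[0,1]$. The reverse Pinsker
inequalities of \cite{Binette,Prelov,SV} address a different question, namely how
large the divergence can be at a given distance.

\subsection{Density matrices}

A \emph{state} is a positive semidefinite $d\times d$ matrix of trace one. Define
$D^*(v,\sigma)$ as above, using $D(\rho\Vert\sigma)=\tr\rho(\ln\rho-\ln\sigma)$
and the trace norm $\Vert\rho-\sigma\Vert_1$. After restricting to the support of
$\sigma$, we assume that $\sigma$ is positive definite and $d\ge2$. Its
eigenvalues form a distribution $Q_\sigma$, and the balance coefficient of
$\sigma$ is that of $Q_\sigma$. States commuting with $\sigma$ show that
\begin{equation}\label{eq:comm}
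D^*(v,\sigma)\le D^*(v,Q_\sigma).
\end{equation}

When both states may vary, the sharp Pinsker inequality is the classical one
\cite{AE}; see \cite{WKS} for other divergences. For fixed $\sigma$, the closest
earlier work is by M\"uller-Hermes, Stilck Fran\c{c}a and Wolf \cite{MFW}. Their
Lemma 5.1 asserts equality in \eqref{eq:comm},\footnote{We refer to the arXiv
version. The statement of the lemma has $\epsilon$ where its proof has
$\epsilon/2$. Our example contradicts both readings.} and their Theorem 5.1
deduces from it the analogue of \eqref{eq:OW}. However, equality can fail. For
\[
\sigma=\frac14\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad
\rho=\frac18\begin{pmatrix}5&\sqrt3\\ \sqrt3&3\end{pmatrix}
\]
we have $\Vert\rho-\sigma\Vert_1=\half$ and
\[
D(\rho\Vert\sigma)=\tfrac18\ln3=0.137\ldots
\;<\;0.143\ldots=\tfrac12\ln\tfrac43=D^*(\half,Q_\sigma).
\]
The proof in \cite{MFW} treats $\tr\Pi\sigma$ as a sum of eigenvalues of
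$\sigma$, where $\Pi$ is the projection that best distinguishes $\rho$ from
$\sigma$, and it need not be one. Below we find the correct value of
$D^*(v,\sigma)$. We also show that their Theorem 5.1 is nevertheless true.

\section{Main results}

The Langevin function $\calL(t)=\coth t-1/t$ increases from $0$ to $1$ on
$[0,\infty)$. Put
\[
\theta(x)=4x(1-x)\,\calL^{-1}(2x-1),\qquad \half\le x<1 .
\]
We will see that $\theta$ increases from $0$ to $2$. Let $x_v=\theta^{-1}(v)$.

\begin{thm}\label{thm:classical}
Let $Q$ have balance coefficient $\beta$, and let $0<v<2$.
\begin{enumerate}
\item[(a)] If $x^-=\max\{x\in\calR(Q):x\le x_v\}$ and
$x^+=\min\{x\in\calR(Q):x\ge x_v\}$, then
\[
D^*(v,Q)=\min\{k_v(x^-),\,k_v(x^+)\}.
\]
In particular, $D^*(v,Q)=L(v)$ if and only if $x_v\in\calR(Q)$.
\item[(b)] We have
\[
k_v(\max\{\beta,x_v\})\le D^*(v,Q)\le k_v(\beta).
\]
For all $\beta$ and $v$, each bound is attained by a distribution on at most
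three points.
\item[(c)] The identity $D^*(v,Q)=k_v(\beta)$ holds for all distributions with
balance coefficient $\beta$ if and only if $v\le\theta(\beta)$.
\end{enumerate}
\end{thm}

This contains \eqref{eq:BHKa} and \eqref{eq:BHKb}, because
$\theta(\beta)>4(\beta-\half)$ for every $\beta>\half$. For comparison,
\[
\theta(\beta)=6(\beta-\half)+O\big((\beta-\half)^3\big),\qquad
\theta(\tfrac34)\approx1.35 .
\]
Theorem \ref{thm:classical} follows quickly by combining the methods of
\cite{BHK} and \cite{FHT}. The next two theorems need different ideas.

\begin{thm}\label{thm:beta}
Let the state $\sigma$ have balance coefficient $\beta$. Then
\[
k_v(\beta)\;\ge\; D^*(v,\sigma)\;\ge\;
\begin{cases}
\varphi(\beta)v^2/4, & 0<v\le4(\beta-\half),\\
k_v(\beta), & 4(\beta-\half)< v\le\theta(\beta),\\
L(v), & \theta(\beta)<v<2 .
\end{cases}
\]
For all $\beta$ and $v$, the lower bound is attained in dimension at most three
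and is at least $\varphi(\beta)v^2/4$. The identity $D^*(v,\sigma)=k_v(\beta)$
holds for all states with balance coefficient $\beta$ if and only if
$4(\beta-\half)\le v\le\theta(\beta)$.
\end{thm}

Thus the identity in \eqref{eq:BHKb} fails for some state at every point of its
original range. It holds for all states exactly on the interval that Theorem
\ref{thm:classical} adds to that range.

Our last theorem gives the value for each individual state.

\begin{thm}\label{thm:exact}
Let the state $\sigma$ have eigenvalues $s_1,\dots,s_d$, and let $0<v<2$.
\begin{enumerate}
\item[(a)] Every state $\rho$ attaining $D^*(v,\sigma)$ is diagonal, apart from
at most one $2\times2$ block, in some orthonormal eigenbasis of $\sigma$.
\item[(b)] We have
\begin{align*}
D^*(v,\sigma)=\min_{i,j,A}\ \min_{-1\le c\le1}\ \sup_{\tau\ge0}\
\Big\{&\tau\big(v+a-b+c(s_i-s_j)\big)\\
&-\ln\Big(ae^{\tau}+be^{-\tau}
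+2\sqrt{s_is_j}\,\cosh\sqrt{\tau^2+2ch\tau+h^2}\Big)\Big\}.
\end{align*}
Here $i\ne j$ and $A\subseteq\{1,\dots,d\}\setminus\{i,j\}$, and
\[
a=\sum_{l\in A}s_l,\qquad b=1-a-s_i-s_j,\qquad h=\half\ln(s_i/s_j).
\]
\end{enumerate}
\end{thm}

Allowing only $c=\pm1$ gives the classical value $D^*(v,Q_\sigma)$. So, whatever
the dimension, noncommutativity contributes a single angle. The example in the
introduction shows that this angle is needed.

\section{Proofs}

We use the convexity of $D$ and the data processing inequality, which for states
says that a completely positive trace-preserving map cannot increase $D$
\cite{Lindblad}. By convexity, moving the first argument towards the second
decreases $D$. Hence the distance in the definition of $D^*$ may be taken to be
exactly $v$.

We begin with the shape of $k_v$. Its convexity and the sign of
$k_v'(\half+\frac v4)$ were used in \cite{BHK}, and its critical point is what
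underlies the parametrization of $L$ in \cite{FHT}. Part (ii) appears in
\cite{OW,BHK}.

\begin{lem}\label{lem:shape}
The function $\theta$ is an increasing bijection from $[\half,1)$ to $[0,2)$. For
$0<v<2$:
\begin{enumerate}
\item[(i)] $k_v$ is strictly decreasing on $[v/2,x_v]$ and strictly increasing on
$[x_v,1]$, and $\half<x_v<\half+\frac v4$;
\item[(ii)] $k_v(x)\ge k_v(1-x)$ for $x\le\half$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=v/2$ and, for $\delta<x<1$, put $t=\delta/(x(1-x))$. Then
\[
k_v'(x)=t+\ln\frac{1-t(1-x)}{1+tx},\qquad
k_v''(x)=\frac{\delta^2}{x^2(x-\delta)}+\frac{\delta^2}{(1-x)^2(1-x+\delta)}>0 .
\]
Since $k_v'(\delta+)=-\infty$ and $k_v(1-)=\infty$, there is exactly one critical
point. It is characterized by
\begin{equation}\label{eq:crit}
e^t\big(1-t(1-x)\big)=1+tx,\qquad\text{equivalently}\qquad 2x-1=\calL(t/2).
\end{equation}
Thus it satisfies $x>\half$ and $v=2tx(1-x)=\theta(x)$.

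Conversely, given $x\in(\half,1)$, define $t>0$ by \eqref{eq:crit}. Then
$t(1-x)<1$, so $\theta(x)/2<x$, and $x$ is the critical point of $k_{\theta(x)}$.
Hence $\theta$ is a bijection from $(\half,1)$ to $(0,2)$. It is continuous and
$\theta(\half)=0$, so it is increasing. To finish (i), note that
\[
k_v'\Big(\frac{1+\delta}2\Big)=\frac{4\delta}{1-\delta^2}-4\artanh\delta>0 .
\]
In (ii) we may assume $x\ge\delta$. The claim then follows from Taylor's formula
\[
k_v(x)=\int_0^\delta\frac{(\delta-u)\,du}{\frac14-(x-\frac12-u)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
We start from the reduction in \cite{BHK},
\begin{equation}\label{eq:subset}
D^*(v,Q)=\inf_{x\in\calR(Q)}k_v(x).
\end{equation}
To recall why it holds, let $P\ll Q$ with $V(P,Q)=v$, and let $A=\{dP/dQ<1\}$.
Then $P(A)=Q(A)-v/2$, and data processing gives $D(P\Vert Q)\ge k_v(Q(A))$.
Conversely, if $v/2\le Q(A)<1$, rescale $Q$ on $A$ and on its complement so as to
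move mass $v/2$ out of $A$. The resulting distribution has distance $v$ and
divergence $k_v(Q(A))$.

Taking the infimum over $Q$ in \eqref{eq:subset} gives $L(v)=k_v(x_v)$, and (a)
follows from Lemma \ref{lem:shape}(i). By Lemma \ref{lem:shape}(ii), only
$x\ge\beta$ matters in \eqref{eq:subset}. As $\beta\in\calR(Q)$, both bounds in
(b) follow.

The upper bound is attained by $(\beta,1-\beta)$. If $v\le\theta(\beta)$, then
$x_v\le\beta$ and the two bounds agree. If $v>\theta(\beta)$, the distribution
\begin{equation}\label{eq:three}
(\beta,\ x_v-\beta,\ 1-x_v)
\end{equation}
has balance coefficient $\beta$ and has $x_v$ in its range. For it,
$D^*=k_v(x_v)<k_v(\beta)$. This completes (b) and proves (c).
\end{proof}

For Theorem \ref{thm:beta} we need two lemmas. The first solves the
two-dimensional problem.

\begin{lem}\label{lem:qubit}
Let $\sigma$ be a $2\times2$ state with larger eigenvalue $b$. If
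$0<v<4(b-\half)$, then $D^*(v,\sigma)=\varphi(b)v^2/4<k_v(b)$. If
$v\ge4(b-\half)$, then $D^*(v,\sigma)=k_v(b)\ge\varphi(b)v^2/4$, with equality
when $v=4(b-\half)$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\rho$ have Bloch vectors $\mathbf r$ and $\mathbf s$, of
lengths $r=2b-1$ and $s\le1$. Then $v=\Vert\rho-\sigma\Vert_1=|\mathbf
r-\mathbf s|$ and $\varphi(b)/2=(\artanh r)/r$. Using
$2\,\mathbf r\cdot\mathbf s=r^2+s^2-v^2$, we get
\begin{align*}
D(\rho\Vert\sigma)
&=\int_0^s\artanh u\,du-\frac12\ln(1-r^2)-\frac{\varphi(b)}2\,\mathbf r\cdot\mathbf s\\
&=\frac{\varphi(b)}4v^2+\int_r^s\Big(\artanh u-\frac{\varphi(b)}2u\Big)du .
\end{align*}
The last integrand has the sign of $u-r$. So $s$ should be as close to $r$ as the
constraint $|v-r|\le s\le\min\{1,v+r\}$ allows.

If $v\le2r$, the best choice is $s=r$. If $2r\le v\le1+r$, it is $s=v-r$. The
choice $s=|v-r|$ corresponds to $\rho=\operatorname{diag}(b-v/2,1-b+v/2)$, whose
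divergence is $k_v(b)$. If $v>1+r$, no state is feasible and $k_v(b)=\infty$.
\end{proof}

A two-outcome measurement can preserve the trace distance, but it may make the
reference more balanced. Our next lemma avoids this by keeping some off-diagonal
entries.

\begin{lem}\label{lem:channel}
Let $\sigma$ have balance coefficient $\beta$, and let $\rho\ne\sigma$ be a
state. There is a completely positive trace-preserving map $T$ into the
$2\times2$ matrices such that $\Vert T\rho-T\sigma\Vert_1=\Vert\rho-\sigma\Vert_1$
and the larger eigenvalue of $T\sigma$ lies in $[\beta,1)$.
\end{lem}

\begin{proof}
Let $v=\Vert\rho-\sigma\Vert_1$. Let $W$ be the positive spectral subspace of
$\rho-\sigma$, and let $k=\dim W$, so that $0<k<d$. The singular value
decomposition gives orthonormal bases $(e_i)$ of $W$ and $(e_j')$ of $W^\perp$
with
\[
\langle e_j',\sigma e_i\rangle=t_i\delta_{ij},\qquad t_i\ge0 .
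\]
Pad the shorter list with zero vectors, with $t_i=0$ at those indices, and set
\[
TX=\sum_i\begin{pmatrix}
\langle e_i,Xe_i\rangle&\langle e_i,Xe_i'\rangle\\
\langle e_i',Xe_i\rangle&\langle e_i',Xe_i'\rangle\end{pmatrix}.
\]
This map is completely positive and trace-preserving, and
$T(\rho-\sigma)=\operatorname{diag}(v/2,-v/2)$. Since
$TI=\operatorname{diag}(k,d-k)$, the matrix $T\sigma$ is positive definite. With
$w=\sum_i\langle e_i,\sigma e_i\rangle$, its larger eigenvalue $b$ satisfies
\[
(b-\half)^2=(w-\half)^2+\Big(\sum_it_i\Big)^2\ge(w-\half)^2+\sum_it_i^2 .
\]

The right side is a second moment in a Slater determinant. Indeed, let
$\hat\sigma$ act on the exterior power $\bigwedge^k\C^d$ by
\[
\hat\sigma(u_1\wedge\dots\wedge u_k)
=\sum_iu_1\wedge\dots\wedge\sigma u_i\wedge\dots\wedge u_k .
\]
It is Hermitian, and its eigenvalues are the sums of $k$ eigenvalues of $\sigma$
with distinct indices. They lie in $\calR(Q_\sigma)$, and so at distance at least
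$\beta-\half$ from $\half$. For the unit vector $\omega=e_1\wedge\dots\wedge e_k$
we have $\hat\sigma\omega=w\omega+\sum_it_i\omega_i$, where $\omega_i$ is
$\omega$ with $e_i$ replaced by $e_i'$. These terms are orthogonal, so
\[
(w-\half)^2+\sum_it_i^2=\Vert(\hat\sigma-\half)\omega\Vert^2\ge(\beta-\half)^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
The upper bound follows from \eqref{eq:comm} and Theorem \ref{thm:classical}. Let
$q_v(b)$ be the two-dimensional value found in Lemma \ref{lem:qubit}. By Lemma
\ref{lem:channel} and data processing,
\[
D^*(v,\sigma)\ge\inf_{\beta\le b<1}q_v(b).
\]
Now $q_v(b)=k_v(b)$ for $b\le\half+\frac v4$, and $q_v(b)=\varphi(b)v^2/4$ for
$b\ge\half+\frac v4$. As $\varphi$ is increasing, Lemma \ref{lem:shape}(i) shows
that $q_v$ is nonincreasing up to $x_v$ and increasing afterwards. The infimum is
therefore $q_v(\max\{\beta,x_v\})$, which is the stated lower bound. It is at
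least $\varphi(\beta)v^2/4$ by Lemma \ref{lem:qubit}.

The bound is attained by $\operatorname{diag}(\beta,1-\beta)$ when
$v\le\theta(\beta)$, and otherwise by the state with spectrum \eqref{eq:three}.
By Lemmas \ref{lem:shape} and \ref{lem:qubit}, it is strictly below $k_v(\beta)$
when $v<4(\beta-\half)$ or $v>\theta(\beta)$. This proves the last assertion.
\end{proof}

Theorem \ref{thm:exact} rests on the following structural result, whose
hypotheses will turn out to be the first-order conditions for a minimizer.

\begin{lem}\label{lem:blocks}
Let $\rho,\sigma$ be positive definite matrices and let $U$ be a Hermitian
unitary. Suppose that
\[
\ln\rho-\ln\sigma=\tau U-\kappa I
\]
for some $\tau>0$ and real $\kappa$. Suppose also that $\Delta=\rho-\sigma$
commutes with $U$ and that $U\Delta$ is positive definite. Then $\C^d$ is an
orthogonal sum of subspaces of dimension at most two, each invariant under
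$\sigma$ and $U$.
\end{lem}

The idea is to form two commuting matrix pencils and to bound the branching of
their joint eigenvalues by the argument principle. The passage to pencils
resembles Manakov's treatment of the rigid body \cite{Manakov}. The final step is
modelled on the proof of the Motzkin--Taussky theorem in \cite[Ch.~II]{Kato}.

\begin{proof}
The hypotheses pass to any subspace invariant under $\sigma$ and $U$. So we may
assume that $d\ge2$ and that there is no nontrivial such subspace, and we must
show that $d=2$.

\medskip\noindent\emph{Step 1: joint eigenvalues.}
For $z\in\C$ let
\[
M(z)=\ln\sigma+z(\tau U-\kappa I),\qquad N(z)=\sigma+z\Delta .
\]
Since $[U,\Delta]=0$, the commutator $[M(z),N(z)]$ is affine in $z$. It vanishes
at $z=0$ and $z=1$, where $N=e^M$. Hence it vanishes identically.

We use standard facts about a pencil with Hermitian coefficients
\cite[Ch.~II, \S\S1 and 6]{Kato}. The number of its distinct eigenvalues is
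constant off a finite set. Its eigenprojections are branches of algebraic
functions, and they are analytic at every real point. Changing the variable to
$1/z$ shows that they are also analytic at infinity.

Choose real $\varepsilon$ and $x_0$ maximizing the number of distinct eigenvalues
of $M(x_0)+\varepsilon N(x_0)$. Then, at all but finitely many real points, the
eigenspaces of $M+\varepsilon N$ are the joint eigenspaces of $M$ and $N$. Label
the eigenprojections $E_i$ of $M+\varepsilon N$ along the real axis. They satisfy
\[
\sum_iE_i=I,\qquad ME_i=\mu_iE_i,\qquad NE_i=\nu_iE_i ,
\]
where the $(\mu_i,\nu_i)$ are distinct pairs of locally bounded algebraic
functions, real and analytic on the real axis. For real $x$ and a unit vector
$\xi$ in the range of $E_i(x)$, differentiation gives
\begin{equation}\label{eq:deriv}
\mu_i'(x)=\tau\langle\xi,U\xi\rangle-\kappa,\qquad
\nu_i'(x)=\langle\xi,\Delta\xi\rangle .
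\end{equation}
Near infinity, every branch of $(\mu_i/z,\nu_i/z)$ is analytic in $1/z$ and tends
to a joint eigenvalue of $\tau U-\kappa I$ and $\Delta$. Because $U\Delta$ is
positive definite, this limit is $(\pm\tau-\kappa,\pm\lambda)$ with $\lambda>0$
and the same sign in both places. We call this sign the \emph{type} of the
branch.

Analytic continuation along loops permutes the indices $i$. Let $\Gamma$ be the
resulting permutation group. There are no real branch points, and a loop and its
mirror image in the real axis induce the same permutation. So $\Gamma$ is
generated by loops around the branch points in the open upper half-plane $\C_+$,
one loop for each point.

No index is fixed by $\Gamma$. Indeed, for a fixed index $\mu_i$ would be entire
and of linear growth, hence affine with slope $\pm\tau-\kappa$. By
\eqref{eq:deriv} at $x=0$, some unit eigenvector $\xi$ of $\sigma$ would have
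$\langle\xi,U\xi\rangle=\pm1$. It would then be an eigenvector of $U$ as well,
contrary to our assumption.

\medskip\noindent\emph{Step 2: a discriminant.}
An eigenvalue of $N(z)$ has the form
$\langle\xi,\sigma\xi\rangle+z\langle\xi,\Delta\xi\rangle$, so it avoids
$(-\infty,0]$ when $z\in\C_+\cup[0,1]$. There we may use the principal logarithm
to define
\[
f_i=\ln\nu_i-\mu_i,\qquad\text{so that}\qquad f_i(0)=f_i(1)=0 .
\]
Loops in $\C_+$ permute the $f_i$ as they permute the indices. We claim that
\begin{equation}\label{eq:same}
\text{if $f_i\equiv f_j$ and $i\ne j$, then $\mu_i-\mu_j$ is a nonzero constant.}
\end{equation}
In this situation $\nu_i/\nu_j=e^{\mu_i-\mu_j}$. Every branch of this algebraic
function is bounded near infinity, by the left side, and near each finite point,
by the right side. So it is constant, and so is $\mu_i-\mu_j$. The latter
constant is nonzero because the pairs $(\mu_i,\nu_i)$ are distinct.

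If an element of $\Gamma$ takes $\mu_i$ to $\mu_i+C$, then $C=0$, since that
element has finite order. By \eqref{eq:same}, the map $i\mapsto f_i$ is therefore
injective on each orbit. Let $S$ be the set of distinct functions $f_i$, and let
$m=|S|$. Then $\Gamma$ acts on $S$, and each orbit has at least two elements. The
product over unordered pairs of distinct elements
\[
G=\prod_{\{f,g\}\subseteq S}(f-g)^2
\]
is single-valued and locally bounded on $\C_+$. Hence it is holomorphic there,
and it is not identically zero.

\medskip\noindent\emph{Step 3: $G$ has at most $m/2$ zeros in $\C_+$, counted
with multiplicity.}
The type of $f\in S$ at $+\infty$ or $-\infty$ can be read from the limit
$\kappa\mp\tau$ of $f(z)/z$. Let $m_+$ and $m_-$ be the numbers of elements of
each type at $+\infty$. Continuation along a large semicircle shows that the
numbers at $-\infty$ are the same.

At a real zero $x$ of $\nu_i$, formula \eqref{eq:deriv} gives
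$x\nu_i'(x)=-\langle\xi,\sigma\xi\rangle<0$. Also $\nu_i>0$ on $[0,1]$. So
$\nu_i$ has one simple zero in $(1,\infty)$ if its type at $+\infty$ is $-$, and
none otherwise. Likewise, it has one simple zero in $(-\infty,0)$ if its type at
$-\infty$ is $+$, and none otherwise. The boundary value of
$\operatorname{Im}f_i$ is $-\pi$ to the right of a positive zero, $\pi$ to the
left of a negative zero, and $0$ elsewhere.

Follow the positively oriented boundary of a large upper half-disc, with small
indentations above the real zeros of the $\nu_i$ and of the differences $f-g$.
Let the indentations shrink and then let the radius grow. For a pair $f=f_i$,
$g=f_j$ of distinct elements of $S$, the limiting change of $\arg(f-g)$ is made
up as follows.
\begin{itemize}
\item Near a zero of exactly one of $\nu_i,\nu_j$, the real part of $f-g$ tends
to $+\infty$ or to $-\infty$, and the imaginary part stays bounded. The
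indentation contributes $0$. At a common zero, $f-g$ extends analytically and is
real on the axis. In particular, only finitely many indentations are needed.
\item Where $f-g$ is real and analytic, its argument changes only at its zeros,
by $-\pi$ times the multiplicity. Since $0$ and $1$ are zeros, the contribution
is at most $-2\pi$.
\item On an interval where exactly one of $\nu_i,\nu_j$ is negative,
$\operatorname{Im}(f-g)$ is a nonzero constant, so the contribution is at most
$\pi$. There is at most one maximal such interval in $(1,\infty)$, and none if
both types at $+\infty$ are $+$. There is at most one in $(-\infty,0)$, and none
if both types at $-\infty$ are $-$.
\item On the large semicircle, $f-g\sim\pm2\tau z$ if the types at $+\infty$
differ, and the contribution is $\pi$. If the types agree, then $f-g$ is analytic
at infinity and the contribution is at most $0$.
\end{itemize}
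The change of $\arg G$ is twice the sum of these contributions over all pairs. By
the argument principle, the number of zeros of $G$ is at most
\[
-2\binom m2+\left[\binom m2-\binom{m_+}2\right]
+\left[\binom m2-\binom{m_-}2\right]+m_+m_-
=\frac{m-(m_+-m_-)^2}2\le\frac m2 .
\]

\medskip\noindent\emph{Step 4: all orbits have size two.}
Suppose that the loop around $z_0\in\C_+$ has a cycle of length $l$ on $S$. The
functions in the cycle are Puiseux series with a common value at $z_0$, so their
$\binom l2$ differences are $O(|z-z_0|^{1/l})$. Thus $G$ vanishes at $z_0$ to
order at least $\sum(l-1)$, summed over the cycles. Adjoining this permutation to
a group lowers the number of orbits by at most $\sum(l-1)$. Consequently $G$ has
at least $m-m'$ zeros, where $m'$ is the number of orbits of $\Gamma$ on $S$.

Step 2 gives $m'\le m/2$, and Step 3 now gives $m'\ge m/2$. Hence every orbit has
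size two. For each orbit $\{f,g\}$, the holomorphic factor $(f-g)^2$ of $G$
vanishes at a point around which $f$ and $g$ are exchanged. These $m/2$ zeros
exhaust the zeros of $G$. Therefore two distinct elements of $S$, continued along
the same path, can agree at $z_0\in\C_+$ only if they form an orbit and are
exchanged around $z_0$.

\medskip\noindent\emph{Step 5: a constant projection.}
Let $\{i,j\}$ be an orbit of indices. The projection $E=E_i+E_j$ is algebraic and
single-valued, hence rational.

Fix $z_0\in\C_+$, and suppose that $(\mu_k,\nu_k)$ and $(\mu_i,\nu_i)$ agree at
$z_0$ for some $k\notin\{i,j\}$. Then $f_k(z_0)=f_i(z_0)$, and Step 4 leaves two
possibilities. One is that $f_k\equiv f_i$. The other is that $f_k\equiv f_j$ and
that $i,j$ are exchanged around $z_0$, in which case
$\mu_j(z_0)=\mu_i(z_0)=\mu_k(z_0)$. Both contradict \eqref{eq:same}. The same
argument applies with $i$ and $j$ interchanged.

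So, for a suitable $\varepsilon'$, the eigenvalues of $M+\varepsilon'N$ with
indices $i,j$ stay separated from all the others near $z_0$. There $E$ is the
integral of the resolvent over a fixed contour, and so it is bounded.

Thus $E$ has no poles in $\C_+$ and, by reflection, none in the lower half-plane.
On the real axis it has norm one. Hence $E$ is constant. It commutes with every
$M(z)$, and so with $\sigma$ and $U$, which forces $E=I$. It follows that
$\sigma=N(0)$ has at most two distinct eigenvalues. Each of $\sigma$ and $U$ is
then an affine function of an orthogonal projection. By Jordan's lemma, two
orthogonal projections have a common invariant subspace of dimension one or two.
Therefore $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For a Hermitian unitary $U$, put
\begin{align*}
D_U&=\min\{D(\rho\Vert\sigma):\tr U(\rho-\sigma)\ge v\},\\
F_U(\tau)&=\ln\tr e^{\ln\sigma+\tau U}-\tau(v+\tr U\sigma),
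\end{align*}
with $\min\emptyset=\infty$. By the Gibbs variational principle, the Lagrangian
$D(\rho\Vert\sigma)+\tau(v-\tr U(\rho-\sigma))$ has minimum $-F_U(\tau)$ over
states, attained only at $\rho\propto e^{\ln\sigma+\tau U}$. The identity
$\Vert X\Vert_1=\max_U\tr UX$ for Hermitian $X$ and the minimax theorem give
\begin{equation}\label{eq:dual}
D^*(v,\sigma)=\min_UD_U,\qquad D_U=\sup_{\tau\ge0}\,\big(-F_U(\tau)\big).
\end{equation}

On a block of the form
\begin{equation}\label{eq:block}
\sigma=g\begin{pmatrix}e^h&0\\0&e^{-h}\end{pmatrix},\qquad
U=\begin{pmatrix}c&\sqrt{1-c^2}\\ \sqrt{1-c^2}&-c\end{pmatrix},
\end{equation}
we have $\tr U\sigma=2gc\sinh h$ and
$\tr e^{\ln\sigma+\tau U}=2g\cosh\sqrt{\tau^2+2ch\tau+h^2}$. So the supremum in
(b) is $D_U$ for the matrix $U$ that has such a block at $\{i,j\}$, equals $1$ on
$A$, and equals $-1$ elsewhere. This proves the inequality $\le$ in (b), and
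settles the case $D^*(v,\sigma)=\infty$.

Now let $\rho$ be a minimizer and $\Delta=\rho-\sigma$, so that
$\Vert\Delta\Vert_1=v$. Call a Hermitian unitary $U$ \emph{admissible} if
$U\Delta=\Delta U=|\Delta|$. Admissible matrices exist. Each of them differs from
$\pm I$ and satisfies $D_U=D(\rho\Vert\sigma)=D^*(v,\sigma)$.

Suppose first that some admissible $U$ commutes with $\sigma$. Then it occurs in
(b) with $c=\pm1$. By strict convexity, $\rho$ is the only state attaining $D_U$.
It is therefore invariant under conjugation by the unitaries $e^{\mathrm{i}t\sigma}$,
and so it commutes with $\sigma$. Both claims hold in this case.

Suppose next that no admissible $U$ commutes with $\sigma$, and take any
admissible $U$. Then $\tr U\rho<1$, for otherwise $U\rho=\rho$, and $U$ would
commute with $\rho-\Delta=\sigma$. Hence the constraint defining $D_U$ is
strictly feasible, and the supremum in \eqref{eq:dual} is attained at some
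$\tau_0$. This gives
\[
\ln\rho-\ln\sigma=\tau_0U-\kappa I ,
\]
with $\tau_0>0$ because $\rho\ne\sigma$. The $+1$ eigenspace of $U$ is thus the
top eigenspace of $\ln\rho-\ln\sigma$. So there is only one admissible $U$, which
means that $\Delta$ is invertible.

Lemma \ref{lem:blocks} now applies. It splits $(\sigma,U)$ into one-dimensional
blocks and $\ell\ge1$ noncommuting blocks of the form \eqref{eq:block}, with
parameters $g_k,h_k>0$ and $|c_k|<1$. The state $\rho$ has the same block
structure. It remains to prove that $\ell=1$.

Let $c=(c_1,\dots,c_\ell)$ vary near its actual value $c^0$, and write
$F(\tau,c)$ for $F_U(\tau)$. The derivative $\partial_\tau^2F$ is the Kubo--Mori
variance of the nonscalar matrix $U$, and is positive. By the implicit function
theorem, the minimizer $\tau(c)$ of $F(\cdot,c)$ is smooth near $c^0$. By
\eqref{eq:dual}, the function $F(\tau(c),c)$ has a local maximum at $c^0$. Hence
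$(\tau_0,c^0)$ is a critical point of $F$, and the Hessian there is negative
semidefinite on the $\ell$-dimensional tangent space to the graph of $\tau(c)$.

At a critical point, the signature of the Hessian does not depend on the
coordinates. Since $\tau_0h_k>0$, we may use the coordinates $\tau$ and
$y_k=\tau^2+2c_kh_k\tau+h_k^2$. In these,
\[
F=\ln Z+\tau^2\sum_k\frac{g_k\sinh h_k}{h_k}+(\text{affine terms}),\qquad
Z=ae^\tau+be^{-\tau}+2\sum_kg_k\cosh\sqrt{y_k},
\]
where $a,b\ge0$ are the masses of the one-dimensional blocks with $U=1$ and
$U=-1$. The function $\cosh\sqrt y=\sum_ny^n/(2n)!$ has positive second
derivative for $y\ge0$. So the Hessian of $F$ is a positive definite diagonal
matrix minus the rank-one matrix $Z^{-2}\nabla Z\,(\nabla Z)^{\mathsf T}$. It is
therefore positive definite on a subspace of dimension $\ell$.

These two $\ell$-dimensional subspaces meet only in $0$, inside a space of
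dimension $\ell+1$. Thus $2\ell\le\ell+1$, and $\ell=1$.
\end{proof}

\section{Application: concentration of the empirical distribution}

Let $\hat Q_n$ be the empirical distribution of $n$ independent samples from a
distribution $Q$ on $\mathbb N$, and let $J_n=V(\hat Q_n,Q)$. McDiarmid's
inequality bounds $\Pr(|J_n-\E J_n|\ge v)$ by $2e^{-nv^2/2}$. It was observed in
\cite{BHK} that this exponent is not optimal for unbalanced $Q$. Inserting
Theorem \ref{thm:classical} into Marton's coupling argument \cite{Marton} gives a
finite-sample bound whose exponent is optimal on the whole range
$v\le\theta(\beta)$.

\begin{cor}
If $Q$ has balance coefficient $\beta$, then for all $n$ and $0<v<2$,
\[
\Pr(|J_n-\E J_n|\ge v)\le2\exp\big(-n\,k_v(\max\{\beta,x_v\})\big).
\]
For $v\le\theta(\beta)$ the right side is $2e^{-nD^*(v,Q)}$, and the exponent
cannot be increased.
\end{cor}

\begin{proof}
Let $\psi(v)=\min_{x\ge\beta}k_v(x)=k_v(\max\{\beta,x_v\})$, with $\psi(0)=0$ and
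$\psi(2)=\infty$. Joint convexity of $\kl$ makes $\psi$ convex, and hence
nondecreasing.

Let $B$ be either of the two one-sided events. We may assume $\Pr(B)>0$. Let $X$
have law $R=Q^n(\,\cdot\mid B)$, and let $R_i$ be the conditional law of $X_i$
given $X_1,\dots,X_{i-1}$. Successive maximal couplings produce $Y\sim Q^n$ with
$\Pr(X_i\ne Y_i)=\half\E V(R_i,Q)$. Changing one sample changes $J_n$ by at most
$2/n$, so
\[
v\le|\E J_n(X)-\E J_n(Y)|\le\frac1n\sum_i\E V(R_i,Q).
\]
The chain rule, Theorem \ref{thm:classical}(b) and Jensen's inequality now give
\[
-\ln\Pr(B)=D(R\Vert Q^n)=\sum_i\E D(R_i\Vert Q)
\ge\sum_i\E\,\psi(V(R_i,Q))\ge n\psi(v).
\]

For optimality, let $v\le\theta(\beta)$, so that $v<2\beta$. Choose $A$ with
$Q(A)=\beta$. Then $J_n\ge2(\beta-\hat Q_n(A))$, and $\E J_n\to0$ because the
alphabet is countable. Cram\'er's theorem for the binomial distribution yields
$\Pr(J_n-\E J_n\ge v)\ge e^{-nk_v(\beta)-o(n)}$.
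\end{proof}

\end{document}
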